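\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\OO{\mathcal{O}}
\newcommand\vx{\mathbf{x}}
\newcommand\vy{\mathbf{y}}
\newcommand\vz{\mathbf{z}}
\newcommand\vu{\mathbf{u}}
\newcommand\tp{\top}

\begin{document}

\title[A gap principle and non-anticanonical heights]
{A gap principle for conics and non-anticanonical height functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frei and Loughran established the Batyrev--Manin conjecture for a range of non-anticanonical heights on conic bundles, including ample heights on smooth cubic surfaces with a line. We give a short proof of their results. The uniform estimates for the fibres, which previously came from lattice coverings and the Thue--Siegel--Roth theorem, are obtained by applying the product formula to the bilinear form of a conic.
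\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The Batyrev--Manin conjecture}

Fix a number field $k$ and a smooth projective variety $X$ over $k$. An adelic metric on a $\QQ$-divisor $D$ of $X$ determines a height function $H$, and for a subvariety $U\subset X$ we put
$$N(U,H,B)=\#\{P\in U(k): H(P)\leq B\}.$$
When $D$ is big and $X$ is close to being Fano and has a rational point, Batyrev and Manin \cite{BM90} expect that
$$N(U,H,B)\sim c_{U,H}B^{a(D)}(\log B)^{b(D)-1}$$
for a suitable dense open subset $U$, with exponents of geometric origin.

Frei and Loughran \cite{FL19} proved this for a large class of conic bundles $\pi:X\to\PP^n$ and the divisors $D=-K_X+\alpha F$. Here, and in all that follows, $F$ is the class of $\pi^*\OO(1)$ and $\alpha$ is rational. They add up the contributions of the fibres, so the difficulty is to bound the number of points on a fibre uniformly. For this they quote two theorems of Browning and Swarbrick Jones. The first, \cite[Thm.~2.3]{BSJ14}, continues work of Heath-Brown \cite{HB97}, Broberg \cite{Bro01}, and Browning and Heath-Brown \cite{BHB05}. Its proof covers the zeros of a ternary quadratic form by lattices of large determinant, and then applies the geometry of numbers over $k$ and a further uniform bound for conics to each lattice. The second, \cite[Thm.~2.4]{BSJ14}, is needed for the sharper results on surfaces. It controls the fibres of unusually small discriminant by means of the Thue--Siegel--Roth theorem.

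We give a proof which uses neither of these theorems. The bilinear form of a smooth conic does not vanish on a pair of distinct points of the conic. By the product formula, it therefore cannot be very small at too many places. This remark and one auxiliary prime give all the uniform bounds that are required. The main theorem is Theorem~\ref{thm:main}, and its refinement for surfaces is Theorem~\ref{thm:surface}. We first describe their consequences.

\subsection{Del Pezzo surfaces and conic bundle surfaces}

\begin{theorem}\label{thm:dP}
Suppose that $\pi:X\to\PP^1$ is a conic bundle structure on a del Pezzo surface of degree $d$ over $k$, and that the union $U$ of the smooth fibres has a rational point. Assume that $\alpha>1$ if $d\geq3$, and that $\alpha>2-d/4$ if $d\leq2$. Then every height $H$ attached to $-K_X+\alpha F$ satisfies
\begin{equation}\label{eq:asymp}
N(U,H,B)\sim c_{U,H}B\quad\text{as }B\to\infty,\qquad\text{with }c_{U,H}>0.
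\end{equation}
\end{theorem}

This is \cite[Thm.~1.2]{FL19}, apart from a small gain for $d\leq 2$, where $\alpha>2$ was required. The next result is \cite[Thm.~1.3]{FL19}.

\begin{theorem}\label{thm:cb}
Every conic bundle surface $\pi:X\to\PP^1$ over $k$ has a proper closed subset $E$ with the following property. If $\alpha>(8-K_X^2)/3$, then \eqref{eq:asymp} holds for every height $H$ attached to $-K_X+\alpha F$ and every open $U\subset X\setminus E$ with a rational point.
\end{theorem}

Along the way we show that the smooth fibres $X_y$ of a conic bundle surface satisfy
$$N(X_y,H,B)\ll_\epsilon H(y)^{\epsilon}\left(1+\frac{B}{H(y)^{2+\alpha}}\right).$$
In \cite{BSJ14,FL19} an estimate of this strength is obtained on average over $y$. Having it for each fibre is what makes Roth's theorem unnecessary.

\subsection{Higher dimensional conic bundles}

We also recover \cite[Thms.~1.4 and 1.5]{FL19}. In both statements $U$ is any open subset which has a rational point and lies above an open subset of $\PP^n$ over which $\pi$ is smooth.

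\begin{theorem}\label{thm:bi}
Suppose that $X\subset\PP^n\times\PP^2$ is a smooth hypersurface of bidegree $(e,2)$ over $k$, with first projection $\pi$. If $\alpha>e$, then \eqref{eq:asymp} holds for every height attached to $-K_X+\alpha F$.
\end{theorem}

\begin{theorem}\label{thm:cubic}
Suppose that $X$ is the blow-up of a smooth cubic hypersurface in $\PP^{n+2}$ along a line contained in it, both defined over $k$, and that $\pi:X\to\PP^n$ is the projection from the line. If $\alpha>2$, then \eqref{eq:asymp} holds for every height attached to $-K_X+\alpha F$.
\end{theorem}

\subsection*{Acknowledgements of earlier ideas}
The geometric set-up, the explicit height and the summation by dominated convergence are taken from \cite{FL19}, as is the outline of the deductions in \S\S\ref{sec:first}--\ref{sec:last}. Sorting points by their reduction at an auxiliary prime is the basic step of Heath-Brown's determinant method \cite{HB02}. Lemma~\ref{lem:three} amounts to the $3\times3$ case of that method, and is a variant of a known bound (see \cite[Thm.~4.7]{BSJ14}). Repulsion between pairs of rational points was used for counting by McKinnon \cite{McK11}, and by Tanimoto \cite{Tan20}, who obtains upper bounds for conic bundles with a rational section. A gap inequality for two zeros of a ternary form over $\QQ$ which lie in a common lattice appears in \cite[Thm.~3]{HB22}. The dyadic decomposition in Lemma~\ref{lem:local} has a $p$-adic precursor in \cite{HB97} and a real one in \cite[Lem.~2.2]{BHB18}. What we add is to run it on the bilinear form, in the same way at every place, so that the product formula assembles the local savings and no lattices appear.

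\section{Conic bundles and projective bundles}\label{sec:bundles}

\subsection{Projective bundles}
Let $a_0\leq a_1\leq a_2$ be integers. As in \cite{FL19}, we write $\FF_n(a_0,a_1,a_2)$ for the $\PP^2$-bundle over $\PP^n$ whose points $(y;x)$ are the pairs of non-zero vectors $\vy=(y_0,\dots,y_n)$ and $\vx=(x_0,x_1,x_2)$, modulo the scalings
\begin{equation}\label{eq:scaling}
(\vy;\vx)\mapsto(\vy/t;\ t^{a_0}x_0/s,\ t^{a_1}x_1/s,\ t^{a_2}x_2/s),\qquad s,t\neq0.
\end{equation}
If $M$ denotes the relative hyperplane class, then $y_i$ is a section of $F$ and $x_j$ is a section of $M-a_jF$.

\subsection{Conic bundles}
A hypersurface of bidegree $(e,2)$ in $\FF_n(a_0,a_1,a_2)$ is a member of $|2M+eF|$. It has an equation
$$X:\quad \vx^\tp G(\vy)\vx=0,$$
where $G=(f_{i,j})$ is a symmetric matrix and $f_{i,j}$ is a form of degree $a_i+a_j+e$. We clear denominators, so that these forms have coefficients in $\OO_k$. The discriminant $\Delta=\det G$ has degree
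$$\delta=2(a_0+a_1+a_2)+3e,$$
and the fibre $X_y$ of the projection $\pi:X\to\PP^n$ is a smooth conic exactly when $\Delta(\vy)\neq0$.

A conic bundle surface is a smooth projective surface with a morphism to $\PP^1$ whose fibres are plane conics. Every such surface is a hypersurface of the above kind with $n=1$, and then $\delta=8-K_X^2$; see \cite[\S2, in particular Prop.~2.5]{FLS18}.

\begin{lemma}\label{lem:geometry}
Suppose that the hypersurface $X$ is smooth.
\begin{enumerate}
\item We have $-K_X=M+(n+1-a_0-a_1-a_2-e)F$.
\item If $n=1$, then the $2\times2$ minors of $G$ have no common zero in $\PP^1(\bar k)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The anticanonical class of the toric variety $\FF_n(a_0,a_1,a_2)$ is the sum $(n+1)F+\sum_j(M-a_jF)$ of its coordinate divisors, so (1) follows by adjunction. For (2), let $t$ be an affine coordinate on $\PP^1$ and suppose that $G(t_0)$ has rank at most $1$. Its kernel has dimension at least $2$, so it contains a non-trivial zero $\vx$ of the quadratic form with matrix $\frac{dG}{dt}(t_0)$. Then $(t_0;\vx)$ is a singular point of $X$.
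\end{proof}

\section{Proof of results}

\subsection{Statement}
In \S\S3.1--\ref{sec:surfaces}, we let $X\subset\FF_n(a_0,a_1,a_2)$ be a smooth hypersurface of bidegree $(e,2)$ over $k$, and $H$ any height attached to $-K_X+\alpha F$. The following result comprises Theorems 3.1 and 3.11 of \cite{FL19}.

\begin{theorem}\label{thm:main}
Let $U\subset X$ be an open subset with $U(k)\neq\emptyset$, on which neither $\Delta$ nor $x_2$ has a zero. Suppose that
$$\alpha>\delta/3=e+2(a_0+a_1+a_2)/3.$$
For $y\in\PP^n(k)$, let $c_y$ be Peyre's constant of $X_y$ if $X_y\cap U$ has a rational point, and $0$ otherwise. Then
\begin{enumerate}
\item $N(X_y\cap U,H,B)/B\to c_y$ as $B\to\infty$, for each $y$;
\item the series $c_{U,H}=\sum_{y\in\PP^n(k)}c_y$ converges to a positive number;
\item $N(U,H,B)\sim c_{U,H}B$ as $B\to\infty$.
\end{enumerate}
\end{theorem}

The absolute values $|\cdot|_v$ of $k$ are normalised as the moduli of the completions $k_v$. Thus the product formula holds, and at a finite place a uniformiser has absolute value $1/q_v$, where $q_v$ is the size of the residue field. For a vector, a matrix or a form, $\|\cdot\|_v$ is the largest absolute value of a coefficient. We put $H(y)=\prod_v\|\vy\|_v$. Implied constants may depend on $k$, the equation of $X$, the height $H$ and an arbitrary $\epsilon>0$. They never depend on $B$, on a rational point or on a place.

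\subsection{Proof strategy of Theorem \ref{thm:main}}
We quote three classical counting results.
\begin{itemize}
\item Landau's prime ideal theorem: the number of finite places $v$ with $q_v\leq Z$ is asymptotic to $Z/\log Z$.
\item Schanuel's theorem \cite{Sch79}: there are $O(Z^{n+1})$ points $y\in\PP^n(k)$ with $H(y)\leq Z$. Hence $\sum_yH(y)^{-\beta}$ converges for $\beta>n+1$.
\item Peyre's theorem for the projective line \cite[Cor.~6.2.18]{Pey95}: for any one anticanonical height on $\PP^1_k$, the number of points of height at most $B$ is asymptotic to $cB$, where $c>0$ is Peyre's constant.
\end{itemize}
The last two reduce the problem to a pair of inequalities.

\begin{lemma}\label{lem:sum}
Let $U\subset X$ be an open subset with $U(k)\neq\emptyset$, on which $\Delta$ has no zero. Suppose that there is $\beta>n+1$ such that
\begin{enumerate}
\item[(a)] $H(y;x)\gg H(y)^\beta$ for all $(y;x)\in U(k)$, and
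\item[(b)] $N(X_y,H,B)\ll H(y)^\epsilon(1+B/H(y)^\beta)$ whenever $\Delta(\vy)\neq0$, for every $\epsilon>0$.
\end{enumerate}
Then the conclusions of Theorem \ref{thm:main} hold for $U$.
\end{lemma}

\begin{proof}
If $X_y\cap U$ has a rational point, then it is the complement of a finite set in $X_y\cong\PP^1_k$, and $H$ restricts to an anticanonical height on $X_y$. So (1) is Peyre's theorem, and some $c_y$ is positive. If $N(X_y\cap U,H,B)\neq0$, then $1\ll B/H(y)^\beta$ by (a). Hence (b) gives
$$N(X_y\cap U,H,B)/B\ll H(y)^{\epsilon-\beta}$$
for all $y$ and $B$. For small $\epsilon$ the right-hand side is summable, and dominated convergence yields (2) and (3).
\end{proof}

Condition (a) will be read off from a formula for the height. For (b), we split the points of a fibre into a few classes, and show that each class has at most two elements.

\subsection{Heights}
Put
$$\kappa=n+1+\alpha,\qquad A=\kappa-(a_0+a_1+a_2+e),\qquad
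h(y;x)=\prod_v\max_j\|\vy\|_v^{a_j}|x_j|_v.$$

\begin{lemma}\label{lem:height}
On $X(k)$ we have $H(y;x)\asymp H(y)^Ah(y;x)$. Moreover, $H(y;x)\gg H(y)^{A+a_j}$ if $x_j\neq0$.
\end{lemma}

\begin{proof}
The sections $y_i^{a_j-a_0}x_j$ generate $M-a_0F$, and the height that they define is $h(y;x)/H(y)^{a_0}$. Thus $h$ is a height for $M$. By Lemma~\ref{lem:geometry} we have $-K_X+\alpha F=M+AF$, and any two heights for this class are comparable. If $x_j\neq0$, then $h(y;x)\geq H(y)^{a_j}$ by the product formula.
\end{proof}

\subsection{Fibration}\label{sec:fibration}
Let $y\in\PP^n(k)$ have a representative $\vy$ with $\Delta(\vy)\neq0$, and put $T=H(y)$. We write $x$ for a point $(y;x)\in X_y(k)$, and fix a representative $(\vy;\vx)$ of it over $k$.

At each place $v$ we use \eqref{eq:scaling} to make the coordinates have norm $1$. Let $t_v$ be a coordinate of $\vy$ of largest absolute value at $v$. Let $s_v$ be the first coordinate of $(t_v^{a_j}x_j)_j$ of largest absolute value at $v$. We set
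$$G_v=G(\vy/t_v),\qquad \vx_v=(t_v^{a_j}x_j/s_v)_j,\qquad \Delta_v=|\det G_v|_v.$$
Then $\vx_v^\tp G_v\vx_v=0$ and $\|\vx_v\|_v=1$. We have $\|G_v\|_v\ll1$ at all places, and $\|G_v\|_v\leq1$ at the finite ones. Note also that $\prod_v|t_v|_v=T$ and $\prod_v|s_v|_v=h(x)$.

Let $S$ consist of the archimedean places and the finite places with $\Delta_v<1$. Since $\det G_v=\Delta(\vy)/t_v^\delta$, the product formula gives
\begin{equation}\label{eq:disc}
\prod_{v\in S}\Delta_v=T^{-\delta}.
\end{equation}
Each finite place in $S$ has $\Delta_v\leq1/q_v\leq1/2$, and $\Delta_v\ll1$ at the archimedean places. Hence $\#S\ll\log2T$.

We measure the separation of two points $x,x'\in X_y(k)$ by
\begin{equation}\label{eq:d}
d_v(x,x')=|2\vx_v^\tp G_v\vx_v'|_v=|(\vx_v-\vx_v')^\tp G_v(\vx_v-\vx_v')|_v,
\end{equation}
and put $d_S=\prod_{v\in S}d_v$. Our gap principle is as follows.

\begin{lemma}\label{lem:gap}
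For any $\lambda,B>0$, the points of $X_y(k)$ of height at most $B$ can be split into
$$O\big(T^\epsilon+\lambda^{1/2}BT^{\delta/2-\kappa}\big)$$
classes, so that $d_S(x,x')>\lambda$ for any two distinct points of the same class. The implied constant is independent of $\lambda$.
\end{lemma}

\begin{proof}
Let $x\neq x'$ have height at most $B$. Then $\vx^\tp G(\vy)\vx'\neq0$, since otherwise the smooth conic $X_y$ would contain the line through $x$ and $x'$. We have
$$\vx_v^\tp G_v\vx_v'=\frac{\vx^\tp G(\vy)\vx'}{t_v^es_vs_v'}.$$
The product formula, Lemma~\ref{lem:height} and the identity $2A-e=2\kappa-\delta$ therefore give
\begin{equation}\label{eq:product}
\prod_vd_v(x,x')=\frac1{T^eh(x)h(x')}\geq\frac{cT^{2\kappa-\delta}}{B^2}=\frac{\lambda}{R^2},
\end{equation}
where $c>0$ is a constant and $R=(\lambda/c)^{1/2}BT^{\delta/2-\kappa}$.

Take $Z=R+CT^\epsilon$ with $C$ a large constant. As $\#S\ll\log2T$, the prime ideal theorem supplies a place $w\notin S$, not dividing $2$, with $Z<q_w\leq2Z$. The reduction of $G_w$ defines a smooth conic over the residue field, which has $q_w+1$ points. The first unit coordinate of $\vx_w$ equals $1$, so the vectors $\vx_w$ fall into at most $q_w+1$ residue classes modulo $w$. These are our classes. For $x\neq x'$ in the same class, the second expression in \eqref{eq:d} shows that $d_w(x,x')\leq q_w^{-2}<R^{-2}$. Since $d_v(x,x')\leq1$ at all other places outside $S$, the lemma follows from \eqref{eq:product}.
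\end{proof}

\begin{lemma}\label{lem:three}
We have $N(X_y,H,B)\ll T^\epsilon+B/T^{\kappa-\delta/3}$.
\end{lemma}

\begin{proof}
Given $x,x',x''\in X_y(k)$, let $P_v$ be the matrix with columns $\vx_v,\vx_v',\vx_v''$. The symmetric matrix $P_v^\tp G_vP_v$ has zero diagonal, so its determinant is twice the product of the three entries above the diagonal. Thus
$$d_v(x,x')\,d_v(x',x'')\,d_v(x'',x)=|2\det P_v|_v^2\,\Delta_v.$$
Here $|2\det P_v|_v$ is at most $1$ at the finite places, and bounded at the others. By \eqref{eq:disc}, there is a constant $C$ such that
$$d_S(x,x')\,d_S(x',x'')\,d_S(x'',x)\leq CT^{-\delta}.$$
If we apply Lemma~\ref{lem:gap} with $\lambda=(CT^{-\delta})^{1/3}$, then no class can contain three points.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\beta=\kappa-\delta/3$, which exceeds $n+1$ by assumption. Condition (b) of Lemma~\ref{lem:sum} follows from Lemma~\ref{lem:three}. Condition (a) follows from Lemma~\ref{lem:height}, because $x_2\neq0$ on $U$ and $\beta=A+(a_0+a_1+a_2)/3\leq A+a_2$.
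\end{proof}

\begin{remark}\label{rem:x2}
If $\alpha>a_1+a_2+e$, then $U$ may be allowed to meet $x_2=0$. Indeed, $\beta=A+a_0$ then satisfies $n+1<\beta\leq\kappa-\delta/3$, and Lemma~\ref{lem:height} gives (a) on all of $X(k)$.
\end{remark}

\subsection{Conic bundle surfaces}\label{sec:surfaces}
For $n=1$ the range of $\alpha$ can be enlarged, as in \cite[Thm.~3.12]{FL19}.

\begin{theorem}\label{thm:surface}
If $n=1$, then Theorem \ref{thm:main} holds for all $\alpha>\max\{0,a_0+a_1+e\}$.
\end{theorem}

\begin{remark}
The hypothesis in \cite{FL19} reads $\alpha>a_0+a_1+e$, and the proof there uses $a_0+a_1+e=\deg f_{0,1}\geq0$. So the two ranges agree. If one admits zero entries of negative degree in $G$, then the condition $\alpha>0$ has to be stated. For example, the surface $x_0x_2=x_1^2$ in $\FF_1(0,1,2)$ has $a_0+a_1+e=-1$. It is the blow-up of $\PP^2$ in a point, and for $\alpha=0$ its counting function has order $B\log B$.
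\end{remark}

The proof of Lemma~\ref{lem:three} shares one factor $\Delta_v$ among three pairs of points. On a surface, a further small subdivision gives the whole factor to each pair. We retain the notation of \S\ref{sec:fibration}.

\begin{lemma}\label{lem:local}
Let $n=1$. There is a constant $C\geq1$, independent of $y$, with the following property. For each place $v$, the set $X_y(k)$ can be split into at most $C\log(3+\Delta_v^{-1})$ classes, within each of which $d_v(x,x')\leq C\Delta_v$.
\end{lemma}

\begin{proof}
Extend $|\cdot|_v$ to $\bar k$, and let $G_v^*$ be the adjugate of $G_v$. By Lemma~\ref{lem:geometry} and the Nullstellensatz, suitable powers of $y_0$ and $y_1$ are $k[y_0,y_1]$-linear combinations of the $2\times2$ minors of $G$. Evaluating these two fixed identities at $\vy/t_v$ shows that $\|G_v^*\|_v\gg1$, uniformly in $v$. By polarisation, there is $\vu\in\{0,1\}^3$ with $|\vu^\tp G_v^*\vu|_v\gg1$.

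We now complete the square. Put $\eta=\det G_v/(\vu^\tp G_v^*\vu)$, so that $|\eta|_v\ll\Delta_v\ll1$. The symmetric matrix $G_v-\eta\vu\vu^\tp$ annihilates the non-zero vector $G_v^*\vu$. Its quadratic form therefore factorises over $\bar k$, say
\begin{equation}\label{eq:square}
\vz^\tp G_v\vz=L_1(\vz)L_2(\vz)+\eta(\vu^\tp\vz)^2
\end{equation}
with linear forms $L_1,L_2$. We have $\|L_1\|_v\|L_2\|_v\ll\|L_1L_2\|_v\ll1$, by Gauss's lemma at the finite places and by compactness at the others. After rescaling we may assume that $\|L_1\|_v,\|L_2\|_v\ll1$.

For $x\in X_y(k)$ put $\rho(x)=\max\{|L_1(\vx_v)|_v,\Delta_v\}$. As \eqref{eq:square} vanishes at $\vx_v$, we have
$$\Delta_v\leq\rho(x)\ll1\qquad\text{and}\qquad\rho(x)|L_2(\vx_v)|_v\ll\Delta_v.$$
Sort the points by the value of $\lfloor\log_2\rho(x)\rfloor$. This produces $O(\log(3+\Delta_v^{-1}))$ classes. If $x$ and $x'$ lie in the same class, then
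$$|L_1(\vx_v)L_2(\vx_v')|_v\leq2\rho(x')|L_2(\vx_v')|_v\ll\Delta_v,$$
and likewise with $x$ and $x'$ exchanged. Hence each term on the right of
$$2\vx_v^\tp G_v\vx_v'=L_1(\vx_v)L_2(\vx_v')+L_1(\vx_v')L_2(\vx_v)+2\eta(\vu^\tp\vx_v)(\vu^\tp\vx_v')$$
has absolute value $O(\Delta_v)$.
\end{proof}

\begin{lemma}\label{lem:two}
If $n=1$, then $N(X_y,H,B)\ll T^\epsilon(1+B/T^{2+\alpha})$, whatever the value of $\alpha$.
\end{lemma}

\begin{proof}
Put $W=\prod_{v\in S}C\log(3+\Delta_v^{-1})$, with $C$ as in Lemma~\ref{lem:local}. Each factor is $O(\Delta_v^{-\epsilon})$, and is at most $\Delta_v^{-\epsilon}$ once $\Delta_v^{-1}$ is large in terms of $C$ and $\epsilon$. This is the case for all but $O(1)$ places of $S$, because $\Delta_v^{-1}\geq q_v$ at the finite ones. So $W\ll T^{\delta\epsilon}$ by \eqref{eq:disc}.

Intersecting the partitions of Lemma~\ref{lem:local} for $v\in S$, we split $X_y(k)$ into at most $W$ classes. Within each of them $d_S\leq C^{\#S}T^{-\delta}\leq WT^{-\delta}$, again by \eqref{eq:disc}. Now apply Lemma~\ref{lem:gap} with $\lambda=WT^{-\delta}$. A class of the first kind and a class of the second kind have at most one point in common, so
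$$N(X_y,H,B)\ll W\big(T^\epsilon+W^{1/2}BT^{-\kappa}\big).$$
Since $\kappa=2+\alpha$ and $\epsilon$ is arbitrary, this proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surface}]
We have $A+a_2=2+\alpha-(a_0+a_1+e)$, so $\beta=\min\{2+\alpha,A+a_2\}$ exceeds $2$. Lemmas \ref{lem:height} and \ref{lem:two} supply the two conditions of Lemma~\ref{lem:sum}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:cb}}\label{sec:first}
Write $X$ as a hypersurface as in \S\ref{sec:bundles}, so that $\delta=8-K_X^2$. The result is Theorem~\ref{thm:main}, with $E$ the zero locus of $\Delta x_2$. \qed

\subsection{Proof of Theorem \ref{thm:dP}}
Write $X$ as a hypersurface again. In view of Lemma~\ref{lem:two}, we can apply Lemma~\ref{lem:sum} as soon as condition (a) holds for some $\beta$ with $2<\beta\leq2+\alpha$.

Suppose that $d\leq2$, and let $\iota$ be the Geiser or Bertini involution of $X$. It is defined over $k$, fixes $K_X$, and acts as $-1$ on the orthogonal complement of $K_X$ in the Picard group \cite[\S\S8.7--8.8]{Dol12}. Since $K_X\cdot F=-2$, we get $F+\iota^*F=-(4/d)K_X$. Thus every $P\in X(k)$ satisfies
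$$H(P)\asymp H(\pi(P))^{\alpha+d/4}H(\pi(\iota P))^{d/4}\geq H(\pi(P))^{\alpha+d/4},$$
and we take $\beta=\alpha+d/4$. (For $d=2$, this pair of fibrations is also used in \cite[\S3]{BSJ14}.)

Suppose that $d\geq3$. The class $2K_X+F$ is not effective, as it has negative degree on the fibres. Riemann--Roch therefore gives $h^0(X,-K_X-F)\geq d-2>0$. Choose $E\in|-K_X-F|$, and let $E'$ be the union of its components that dominate $\PP^1$. A height attached to $E$ is bounded below away from $E$, so
$$H(P)\gg H(\pi(P))^{1+\alpha}$$
there. The same inequality holds on any fixed finite set of fibres, because $-K_X+\alpha F$ is ample and so $H\gg1$. Hence Lemma~\ref{lem:sum} applies with $\beta=1+\alpha$ to $U\setminus E'$. This set has a rational point, since $U$ contains a fibre isomorphic to $\PP^1_k$.

Finally, $-K_X+\alpha F$ has degree at least $1+\alpha$ on each geometric component of $E'$. On a geometrically integral curve, a height of degree $r>0$ has $O(B^{2/r})$ rational points of height at most $B$ \cite[\S9.7]{Ser97}, while a component not defined over $k$ has only finitely many rational points. So $E'$ contributes $O(B^{2/(1+\alpha)})=o(B)$. \qed

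\subsection{Proof of Theorem \ref{thm:bi}}
This is Remark~\ref{rem:x2} for $\PP^n\times\PP^2=\FF_n(0,0,0)$. \qed

\subsection{Proof of Theorem \ref{thm:cubic}}\label{sec:last}
In suitable coordinates, the blow-up of $\PP^{n+2}$ along the line is
$$\FF_n(0,0,1)\to\PP^{n+2},\qquad(y;x)\mapsto(x_0:x_1:y_0x_2:\dots:y_nx_2).$$
The hyperplane class pulls back to $M$, and the exceptional divisor $x_2=0$ has class $M-F$. The strict transform $X$ of the cubic is thus a smooth hypersurface of class $3M-(M-F)=2M+F$. So $a_1+a_2+e=2$, and Remark~\ref{rem:x2} applies. \qed

\section{Compatibility with conjectures}

It is checked in \cite[\S4]{FL19} that $a(D)=b(D)=1$ for the divisors $D=-K_X+\alpha F$ which are big and have $\alpha>0$, and that $\sum_yc_y$ is the leading constant predicted by Batyrev and Tschinkel \cite{BT98}.

For a conic bundle surface, \cite[Conj.~3.5.1]{BT98} further predicts that Peyre's constant of $X_y$ has order $H(y)^{-2-\alpha}$. Frei and Loughran give an example in which both the upper and the lower bound fail, and they note that in their example the upper bound is restored by a factor $H(y)^\epsilon$. Dividing the estimate of Lemma~\ref{lem:two} by $B$ and letting $B\to\infty$ shows that this is true for every conic bundle surface.

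\begin{corollary}
Let $\pi:X\to\PP^1$ be a conic bundle surface over $k$, and let $H$ be a height attached to $-K_X+\alpha F$. For every $\epsilon>0$, Peyre's constant of a smooth fibre $X_y$ with $y\in\PP^1(k)$ is $O_\epsilon(H(y)^{-2-\alpha+\epsilon})$.
\end{corollary}

\end{document}
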